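\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbf{F}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Br}{\mathrm{Br}}

\title{The Word Problem and Exact Lagrangian Fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for every $n\geq 3$, no algorithm decides whether a closed connected Legendrian in the standard contact sphere $S^{2n+1}$ has an exact Lagrangian filling. To each word in a suitable finitely presented group we attach a Legendrian embedding of one fixed manifold. It is fillable if the word is trivial, and otherwise it has no exact filling of any topology or Maslov class.

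The obstruction comes from sheaves of infinite rank. Finite rank does not suffice: some of the nonfillable Legendrians have the same category of constructible sheaves as a fillable one, over every field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Summary}

There are by now many ways to prove that a Legendrian in the boundary of the symplectic ball bounds no exact Lagrangian. One can compute its classical invariants, look for augmentations of its contact homology, or count sheaves with microsupport on it. It is natural to ask whether a good enough test of this kind could always tell us if a filling exists. As far as we know, this decision problem has been open in every dimension.

In this paper we show that there is no such test for Legendrians of dimension three or more. The difficulty is in the negative direction. It is not hard to hide a word in a Legendrian so that one particular filling exists exactly when the word is trivial. We must rule out all other fillings too, with no information about their topology.

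\subsection{Legendrians, words, and fillings}

Our fillings are embedded and exact. They need not be orientable, and their Maslov class is arbitrary.

\begin{theorem}
\label{thm:main}
Let $n\geq 3$, and let $G$ be a finitely presented group in which every nontrivial subgroup surjects onto $\bZ$. There is a bounded domain $A\subset\bR^{n+1}$ with connected smooth boundary, and an algorithm that assigns to each word $w$ in the generators of $G$ a Legendrian $\Lambda_w\subset S^{2n+1}$ diffeomorphic to $\partial A$, with the following properties.
\begin{enumerate}
\item If $w=1$ in $G$, then $\Lambda_w$ has an exact filling of Maslov class zero, diffeomorphic to $\overline A$.
\item If $w\neq 1$ in $G$, then $\Lambda_w$ has no exact filling.
\end{enumerate}
\end{theorem}

The hypothesis on $G$ leaves room for undecidability, by a classical construction. We refer to \cite[Ch.~IV]{LS} for the group theory.

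\begin{proposition}
\label{prop:group}
There is a finitely presented group with unsolvable word problem in which every nontrivial subgroup surjects onto $\bZ$.
\end{proposition}

\begin{proof}
By the Novikov--Boone theorem, some finitely presented quotient $\Gamma$ of a finitely generated free group $\mathbb F$ has unsolvable word problem. Mihailova's subgroup $M\subset \mathbb F\times \mathbb F$, consisting of pairs with equal images in $\Gamma$, is finitely generated. Let $G$ be the HNN extension of $\mathbb F\times \mathbb F$ by a letter $s$ commuting with $M$. By Britton's lemma, $[s,(v,1)]=1$ in $G$ exactly when $v=1$ in $\Gamma$.

The kernel of the retraction $G\to \mathbb F\times \mathbb F$ that kills $s$ acts freely on the Bass--Serre tree, so it is free. A nontrivial subgroup of $G$ either lies in this kernel or has nontrivial image in one of the two factors $\mathbb F$. In both cases it surjects onto $\bZ$.
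\end{proof}

\begin{theorem}
\label{thm:undecidable}
For each $n\geq 3$ there is a closed connected $n$-manifold $\Sigma$ such that no algorithm decides whether a Legendrian copy of $\Sigma$ in $S^{2n+1}$ has an exact Lagrangian filling. The same is true for fillings that are required to be oriented, spin, or of Maslov class zero.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, such an algorithm would solve the word problem in the group of Proposition \ref{prop:group}.
\end{proof}

Smooth topology does not distinguish these Legendrians, since all embeddings of a closed connected $n$-manifold in $S^{2n+1}$ are smoothly isotopic for $n\geq2$. When $n=3$, even the fundamental group of $\Sigma$ has solvable word problem. The group $G$ appears only in the filling.

The usual sheaf invariants do not distinguish them either.

\begin{proposition}
\label{prop:invisible}
Let $G$ be as in Proposition \ref{prop:group}. There is a word $w\neq1$ such that, over every field, the nonfillable Legendrian $\Lambda_w$ and the fillable Legendrian $\Lambda_1$ have equivalent categories of sheaves of finite microlocal rank.
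\end{proposition}

\begin{remark}
Our method says nothing about Legendrian knots or surfaces, and the manifold $\Sigma$ is not a sphere. We do not know whether fillability is decidable in those cases.
\end{remark}

\subsection{A domain and a lens}

We work with wavefronts in $\bR^{n+1}$. The domain $A$ has fundamental group $G$, and the conormal of its boundary is filled by a copy of $\overline A$. Through $A$ we pass a thin lens $S$, whose front lifts to the standard Legendrian unknot. The lens carries a $1$-handle and a $2$-handle which lie inside $A$. They cancel in $\bR^{n+1}$, but measured in $A$ their incidence number is
\[
u = 1-w+w^2\in \bZ[G].
\]
We obtain $\Lambda_w$ by joining the two fronts with a tube.

If $w=1$, the handles lie in a ball inside $A$. The rest of the lens is a neighborhood of two isotropic disks, and general position lets us pull it into that ball. The link then splits.

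Now suppose that $L$ is any exact filling of $\Lambda_w$. Local systems on $L$ embed fully faithfully in a category of sheaves that we can describe. The description shows that $L$ has Maslov class zero, that there is a homomorphism $\iota:G\to\pi_1(L)$, and that
\begin{equation}
\label{eq:intro}
H^*(L;V)\;\cong\; H^*(A;\iota^*V)\;\oplus\; H^*\big(V\xrightarrow{\,u\,}V\big)
\end{equation}
for every local system $V$ of $\bF_2$-vector spaces on $L$. The last complex sits in degrees $-2$ and $-1$, so it must be acyclic. This forces $\iota(w)$ to have finite order. Comparing first cohomology in \eqref{eq:intro} forces $\iota$ to be injective, and so $w=1$.

\subsection{Examples}

\begin{itemize}
\setlength{\itemsep}{6pt}
\item When $G=\bZ$ and $w$ is a generator, we get a nonfillable Legendrian $S^1\times S^{n-1}$. Sheaves of rank one already detect this. Over $\bF_4$ the monodromy can be a root of $u$, and such a sheaf has endomorphisms of negative degree.
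\item When $G$ is free of rank two and $w$ is the commutator of the generators, $u$ acts as the identity in every representation of rank one. The Legendrian is not fillable, but the last term of \eqref{eq:intro} appears only in higher rank.
\item When $G$ is the group of Proposition \ref{prop:group}, there are nontrivial words that act trivially in every finite-dimensional representation. These give Proposition \ref{prop:invisible}.
\end{itemize}

\subsection{Relation to previous works}

\subsubsection{Undecidability}
Seidel \cite{Se} and McLean \cite{Mc} used the word problem to show that recognizing certain Liouville and contact manifolds is undecidable in high dimensions. Recently Manolescu--Rozenblyum \cite{MR} and Rivera \cite{Ri} proved undecidability results for semifree dg algebras, the class to which Chekanov--Eliashberg algebras belong. These works concern the equivalence of two given objects. Ours concerns the existence of a Lagrangian that is not given.

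\subsubsection{Obstructions to fillings}
An exact filling gives an augmentation \cite{EHK} and a family of constructible sheaves \cite{NZ,JT}. Treumann and Zaslow \cite{TZ} ruled out all oriented graded exact fillings of certain Legendrian surfaces, by describing their sheaves explicitly and comparing them with the local systems on an unknown filling. We use the same kind of comparison. They carry it out by counting points over finite fields, which by Proposition \ref{prop:invisible} cannot work here.

Two other ideas come from the study of closed exact Lagrangians in cotangent bundles. Local systems of infinite rank were used by Abouzaid \cite{Ab} to control the fundamental group, and periodic complexes were used by Guillermou \cite{G} to control the Maslov class. For other results on the topology of fillings and cobordisms, see \cite{CDGG,EL}. Our lens is a relative, with twisted coefficients, of the Lagrangian disks that Abouzaid--Seidel \cite{AS} and Lazarev--Sylvan \cite{LaS} build from Moore spaces.

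\section{The wavefront}
\label{sec:front}

Put $m=n+1$ and $X=\bR^m=\bR^n\times\bR$, with coordinates $(x,t)$. A cooriented wavefront in $X$ lifts to a Legendrian in the cosphere bundle $T^\infty X$. An \emph{exact filling} of a closed Legendrian $\Lambda\subset T^\infty X$ is a properly embedded exact Lagrangian in $T^*X$ that agrees with the cone over $\Lambda$ outside a compact set.

\subsection{The cotangent bundle and the ball}

These are the same as fillings in the standard ball. Write $(q,p)$ for coordinates on $T^*X$, and suppose $\Lambda$ lies over $\{|q|<R\}$. Let $v(q)=\rho(|q|)\,q/|q|$, where $\rho=0$ on $[0,R]$, $0\leq\rho'\leq\frac12$, and $\rho'=\frac12$ near infinity. The Liouville vector field
\[
v\cdot\partial_q+(p-Dv\cdot p)\cdot\partial_p
\]
is fiberwise scaling over $\{|q|\leq R\}$, and it is transverse to all large spheres. It remains transverse as we move $v$ linearly to $q/2$, where it becomes the radial field. So it presents $T^*X$ as the completion of a domain that is Liouville homotopic to the standard ball, and $\Lambda$ as a Legendrian in the standard sphere. The two Liouville forms differ by an exact form and have the same cone over $\Lambda$. They therefore have the same exact fillings.

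\subsection{The domain}

\begin{lemma}
\label{lem:domain}
There is a bounded connected open set $A\subset X$ with smooth boundary such that $\overline A$ has handles of index at most $2$ and $\pi_1(A)=G$. Both $\partial A$ and $X\setminus A$ are connected, $\pi_1(\partial A)\to G$ is onto, and $H^2(A)\to H^2(\partial A)$ is injective with any field coefficients.
\end{lemma}

\begin{proof}
The construction is well known. Remove from one hemisphere of $S^4$ tubular neighborhoods of standard disks bounding an unlink, one for each generator. Represent the relators by a second link in the equator. Changing its crossings does not affect these homotopy classes, so we may assume that it too is an unlink. Add tubular neighborhoods of disjoint disks that it bounds in the other hemisphere. This gives $A$ for $m=4$, and for $m>4$ we multiply by a disk.

Turning the handles over, $\overline A$ is built from $\partial A$ with handles of index at least $m-2\geq2$. This gives the statements about connectedness and $\pi_1$. The last statement is the Mayer--Vietoris sequence in $S^m$.
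\end{proof}

Let $\Lambda_A$ be the outward conormal of $\partial A$. Rounding the corner between $\overline A$, in the zero section, and the cone over $\Lambda_A$ gives an exact filling of Maslov class zero diffeomorphic to $\overline A$.

\subsection{The lens and its handles}
\label{subsec:lens}

Let $\Delta\subset\bR^n$ be a compact domain, and let $\varphi$ be a function that is positive in its interior and vanishes to first order on its boundary. The \emph{lens} over $\Delta$ is
\[
P=\{(x,t): x\in\Delta,\ -\varphi(x)^{3/2}\leq t<\varphi(x)^{3/2}\}.
\]
It contains its lower sheet, but not its upper sheet or its cusp edge. We coorient both sheets upward. When $\Delta$ is a ball, the Legendrian lift is the standard unknot. We always take $\varphi^{3/2}\leq\frac18$, with equality near the region where handles are attached.

\begin{construction}
Fix a small ball $B\subset\bR^n$. Attach a $1$-handle $h^1$ to the upper sheet over $B$, as a tubular neighborhood of a semicircle. The half-disk under the semicircle has a boundary curve that runs once over $h^1$. Take three parallel copies $E_0,E_1,E_2$ of this disk. Their boundaries $c_0,c_1,c_2$ lie in order on an annulus in the new upper sheet.

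Join $c_0$ to $c_1$, and $c_1$ to $c_2$, by two disjoint bands in the flat part of this annulus. The resulting curve $r$ is isotopic in the annulus to $c_1$. Now push the middle of each band out of $B$ by a finger move in the upper sheet. Each band then leaves $B$ once, along a short boundary-parallel arc. Let $N_0\subset \bR^n$ be the union of $B$ with thin tubes around these two arcs. Let $D_1,D_2$ be the parts outside $N_0$ of the $2$-disks swept out by the finger moves.

The curve $r$ bounds an embedded disk above the upper sheet, namely the boundary sum of the $E_i$ along the bands. Let $h^2$ be a tubular neighborhood of this disk.
\end{construction}

We record three properties. The group $\pi_1(N_0)$ is free on loops $y_1,y_2$ that follow the bands.
\begin{enumerate}
\item[(H1)] Both handles lie in the interior of $N_0\times[0,\frac12]$.
\item[(H2)] Every regular neighborhood $\Delta$ of $N_0\cup D_1\cup D_2$ is a ball. Over such a ball the finger moves can be undone, so $r$ is isotopic to $c_1$ and the handles cancel.
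\item[(H3)] The curve $r$ meets the belt sphere of $h^1$ in three points. With coefficients in the group ring of $\pi_1(N_0\times\bR)$, the incidence number of $h^2$ with $h^1$ is $1-y_1+y_1y_2$.
\end{enumerate}

For $\Delta$ as in (H2), put $S=P\cup h^1\cup h^2$, with its upper boundary smoothed and omitted. This is a contractible, locally closed set. Its boundary, cooriented outward along the upper sheet and inward along the lower one, is the front of a Legendrian $\Lambda_S$.

\subsection{The link of a word}
\label{subsec:link}

Given a word $w$, move $A$ by an ambient isotopy so that
\begin{enumerate}
\item[(A1)] $A\cap(\bR^n\times[-1,1])=N\times[-1,1]$, where $N\supset N_0$ is open with smooth boundary;
\item[(A2)] the loops $y_1$ and $y_2$ both represent $w$ in $\pi_1(A)=G$.
\end{enumerate}
This is possible because $N_0$ is a neighborhood of a wedge of two circles, and all embeddings of a graph in $X$ are isotopic when $m\geq4$. Once $A$ contains $N_0\times\{0\}$ in the required way, make $\partial A$ transverse to $\{t=0\}$, straighten it nearby, and stretch the coordinate $t$.

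Next choose $\Delta$ so close to $N_0\cup D_1\cup D_2$ that
\begin{enumerate}
\item[(A3)] every component of $N\setminus N_0$ and of $\bR^n\setminus N$ has a point outside $\Delta$.
\end{enumerate}
There are finitely many such components, and none is covered by the $2$-disks, since $n\geq3$. Finally, fix an open regular neighborhood $N_1$ of $N_0$ whose closure lies in $N\cap\Delta$ and on which $\varphi$ is constant.

Over $\partial N\times[-1,1]$ the covectors of $\Lambda_A$ annihilate $\partial_t$, and those of $\Lambda_S$ do not. So
\[
\Lambda^0_w=\Lambda_A\cup\Lambda_S
\]
is an embedded Legendrian link.

\subsection{The tube}
\label{subsec:tube}

We connect the two components by an ambient $0$-surgery \cite{DR}. A Legendrian isotopy pulls a thin finger out of each component, along an isotropic arc. Bring the two tips face to face in a ball $U\subset X$ that otherwise lies in the unbounded region of the front. In $U$ the front now bounds the lens over two disjoint half-balls. Replace it by the lens over a single contractible region that joins them, and call the result $\Lambda_w$.

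The Legendrian $\Lambda_w$ is diffeomorphic to $\partial A\# S^n=\partial A$. By \cite{DR} there is an exact Lagrangian cobordism from $\Lambda^0_w$ up to $\Lambda_w$, consisting of one $1$-handle.

There is an integer to choose here. Twisting the framing of an arc by a loop of Lagrangian planes changes the Maslov potential at the tip of its finger by any amount we like. In the notation of \S\ref{sec:sheaves}, we arrange that the microstalk of $k_A$ at the first tip and the microstalk of $k_S[-3]$ at the second lie in the same degree.

\begin{remark}
The construction is effective. We present a Legendrian to an algorithm as a semialgebraic submanifold of class $C^2$, defined over the real algebraic numbers. Smoothing it gives a well-defined Legendrian isotopy class. By approximation, all of the choices above can be made semialgebraic of any finite class $C^r$. This includes the isotopies, and homotopies that witness (A2). Each requirement on a proposed choice can be tested by the Tarski--Seidenberg theorem, with the Maslov potential read off from the front. An exhaustive search therefore produces $\Lambda_w$ from $w$.
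\end{remark}

\section{Isotopies and fillings}

In this section we prove the first half of Theorem \ref{thm:main}.

\begin{proposition}
\label{prop:split}
If $w=1$ in $G$, then $\Lambda_w^0$ is Legendrian isotopic to the union of $\Lambda_A$ and a standard unknot in a Darboux ball disjoint from it.
\end{proposition}

\begin{proof}
The set $Z=\overline{N_1}\times[-1,1]$ is a regular neighborhood of a graph in $A$. By (A2) the graph is null-homotopic. As $m\geq4$, it follows that $Z$ lies in the interior of a smoothly embedded closed ball $\Omega\subset A$. Choose a compactly supported isotopy $g_s$ of $X$, starting at the identity and fixed near $Z$, such that the interior of $g_1(\Omega)$ contains $\Delta\times[-1,1]$. The Legendrians $g_s(\Lambda_A)$ never meet $T^\infty X|_Z$, but they may run into the rest of $\Lambda_S$.

Consider the compact two-dimensional set
\[
C=\{(x,0;dt): x\in(D_1\cup D_2)\setminus N_1\}\subset T^\infty X.
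\]
It misses $g_s(\Lambda_A)$ for $s=0$ and $s=1$. The isotopy sweeps out a set of dimension $n+1$, and
\[
(n+1)+2<2n+1.
\]
Contact isotopies can move any point in any direction. By transversality, a small perturbation of our Legendrian isotopy, with the same endpoints, therefore misses $C$. It then misses a neighborhood $O$ of $C$, and it still misses $T^\infty X|_Z$.

Before running this isotopy, we make the lens thinner. Shrink $\Delta$ toward $N_0\cup D_1\cup D_2$ and decrease $\varphi$, leaving both unchanged near $N_0$. The sheets of a lens are never vertical, so by (A1) this does not cross $\Lambda_A$. When $\Delta$ is thin enough and $\varphi$ is $C^1$-small outside $N_1$, the Legendrian $\Lambda_S$ lies in $O\cup T^\infty X|_Z$. Now run the isotopy, with $\Lambda_S$ held fixed.

At the end, the closure of $S$ lies in the interior of the ball $g_1(\Omega)\subset g_1(A)$. By (H2) the handles cancel, so we can push the upper sheet of $S$ down to that of $P$ without leaving this ball. The result is a standard unknot in a Darboux chart over the ball, and there is no point of $g_1(\Lambda_A)$ in this chart.
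\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
The standard unknot has a disk filling in the symplectization of its Darboux ball. Placed far enough out, this disk is disjoint from the filling of $\Lambda_A$. Proposition \ref{prop:split} carries their union to an exact filling of $\Lambda_w^0$. Now attach the cobordism of \S\ref{subsec:tube}. Its $1$-handle joins two different components, so the result is exact, has Maslov class zero, and is diffeomorphic to $\overline A$.
\end{proof}

\section{Constructible sheaves}
\label{sec:sheaves}

To this point we have built $\Lambda_w$ and filled it when $w$ is trivial. We now describe its sheaves, for an arbitrary word $w$.

Fix a field $k$. For a closed Legendrian $\Lambda$, let $\cC(\Lambda)$ be the dg derived category of compactly supported sheaves of $k$-vector spaces on $X$ whose microsupport at infinity lies in $\Lambda$. Complexes may be unbounded and stalks may have infinite dimension; see \cite{RS} for microlocal sheaf theory in this generality. We write $\Hom$ for the derived mapping complex and $\Loc(Y)$ for the category of locally constant complexes on $Y$. If $K$ is locally constant on a locally closed set $Y\subset X$, then $K_Y$ is its extension by zero. With the conventions of \cite{KS}, we have $k_A\in\cC(\Lambda_A)$ and $k_S\in\cC(\Lambda_S)$.

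We use three standard facts \cite[Ch.~V, VI]{KS}.
\begin{enumerate}
\item[(S1)] If the front is a smooth cooriented hypersurface, a sheaf is locally constant on the closed positive side and on the open negative side. It is determined by a morphism, along the hypersurface, from the first to the second. The cone of this morphism is the microstalk, up to a shift.
\item[(S2)] A microsupport that is contained in a smooth Legendrian is a union of its components.
\item[(S3)] Let $p:Y\times(-1,1)\to Y$ be the projection. Suppose that every covector in the microsupport of $F$ is nonnegative on $\partial_t$, and that $F$ is pulled back from sheaves $F^+$ and $F^-$ on $Y$ near $t=1$ and $t=-1$. Then there are continuation maps $p^*F^+\to F\to p^*F^-$. Their composite is pulled back from a morphism $c:F^+\to F^-$.
\end{enumerate}

\subsection{Local study away from the handles}

\begin{lemma}
\label{lem:thin}
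Let $F\in\cC(\Lambda_w^0)$. On $X'=X\setminus(N_0\times[-\frac12,\frac12])$ there is a decomposition $F\cong K_{A\cap X'}\oplus Q_{S\cap X'}$, with $K$ and $Q$ locally constant.
\end{lemma}

\begin{proof}
Put $Y=\bR^n\setminus N_0$ and apply (S3) on $Y\times(-1,1)$. By (A1) and (S1), the sheaves $F^\pm$ are locally constant on $N\setminus N_0$ and on $\bR^n\setminus N$. Over $Y\setminus\Delta$ the microsupport of $F$ annihilates $\partial_t$, so $c$ is an isomorphism there. By (A3) it is an isomorphism everywhere. Thus
\[
F\cong p^*F^+\oplus F'\quad\text{on } Y\times(-1,1).
\]
The summand $F'$ vanishes near $t=\pm1$. It is locally constant in $t$ away from $\overline P$, so it is supported on $\overline P$. By (S2) it has no microsupport on $\Lambda_A$.

By (S1), $F'$ is locally constant on $P$ and vanishes on the upper sheet. It vanishes on the cusp edge too. Indeed, a vertical line through a point of that edge is noncharacteristic for $F'$. The restriction to this line is supported at one point and has one-sided microsupport, so it is zero. Hence $F'=Q_{S\cap X'}$.

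The decomposition extends to $X'$, with $F'$ extended by zero. The other summand has microsupport in $\Lambda_A$. It vanishes near infinity, and so on the connected set $X\setminus A$. By (S1) it is $K_{A\cap X'}$.
\end{proof}

In particular, the microlocalization of $F$ along $\Lambda_A$ is the object of $\Loc(\partial A)$ obtained from $K$. We call it $\mu_A(F)$. We write $\mu_S(F)$ for the stalk of $Q$, which is the microstalk on the upper sheet of $S$.

\subsection{Local study at the handles}

\begin{proposition}
\label{prop:cohomology}
Let $F\in\cC(\Lambda_w^0)$. Each cohomology sheaf of $F$ sits in an exact sequence
\[
0\to V^i_A\to\cH^i(F)\to Q^i_S\to0.
\]
Here $V^i$ is a local system on $A$ whose restriction to $\partial A$ is $\cH^i(\mu_A(F))$, and $Q^i$ is the vector space $H^i(\mu_S(F))$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:thin} gives the sequence on $X'$. We must extend it over $N_1\times(-1,1)$. There the front consists of two disjoint connected smooth sheets: the upper sheet $T$, which runs over the handles, and the flat lower sheet. Let $W$ be the closed region between them.

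By (S1), the sheaf $\cH^i(F)$ is given there by three local systems, $H^+$ above $T$, $H$ on $W$, and $H^-$ below. They are related by a map $a:H^+\to H$ along $T$ and a map $b:H\to H^-$ along the lower sheet. Over $N_1\setminus N_0$ these maps are the inclusion of, and the projection to, the summand $\cH^i(K)$. Since $T$ is connected, $a$ is injective everywhere.

The region $W$ is built from $T$ with handles of index $m-1$ and $m-2$, so $\pi_1(T)\to\pi_1(W)$ is onto. The image of $a$ therefore extends to a sub-local system $H'\subset H$ on $W$. It agrees with $\cH^i(K)$ over $N_1\setminus N_0$. In particular $b|_{H'}$ is an isomorphism at one point of the lower sheet, and hence at all of them.

Now $H^+$, $H'$, $H^-$ and $\cH^i(K)$ fit together to form a subsheaf of $\cH^i(F)$ that is locally constant on $A$ and zero elsewhere. The quotient is locally constant on the contractible set $S$ and zero elsewhere.
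\end{proof}

\subsection{The incidence number}

We regard a local system on $A$ as a representation of $G$.

\begin{proposition}
\label{prop:mixed}
Let $V$ be a local system on $A$, of any rank.
\begin{enumerate}
\item The complex $\Hom(k_S,V_A)$ is quasi-isomorphic to $V\xrightarrow{\,u\,}V$, in degrees $1$ and $2$, where $u=1-w+w^2$.
\item If $w$ acts trivially on $V$, then $R\Gamma(A;V\otimes k_S)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The lens $P$ is open in $S$. Its complement $J$ is the union of the two handles, with the attaching region included and the free boundary omitted. We have a triangle $k_P\to k_S\to k_J$.

The lens contributes nothing to either complex. Its vertical slices are half-open intervals, so $p_!k_P=0$. By (A1), the sheaf $V_A$ is pulled back along $p$ in the slab containing $P$. Adjunction gives $\Hom(k_P,V_A)=0$, and the projection formula gives $R\Gamma(A;V\otimes k_P)=0$.

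The closure of $J$ lies in $A$. So $\Hom(k_J,V_A)$ is the cohomology of the handles relative to their attaching region, with coefficients in $V$. It is computed by one copy of $V$ for each handle, in the degree given by its index. By (H3) and (A2), the differential is $u$.

Similarly $R\Gamma(A;V\otimes k_J)$ is the cohomology of the handles relative to their free boundary. It is computed by the dual handles, in degrees $m-2$ and $m-1$. If $w$ acts trivially, the differential is $\pm(1-1+1)$.
\end{proof}

\begin{proposition}
\label{prop:sum}
An object $F\in\cC(\Lambda^0_w)$ has the form $K_A\oplus Q_S$, with $K\in\Loc(A)$ and $Q$ a complex of vector spaces, in each of the following cases.
\begin{enumerate}
\item Every $V^i$ and $Q^i$ is finite-dimensional, and $w$ acts trivially on every $V^i$.
\item $V^i=0$ for $i\neq0$, and $Q^i=0$ for $i\neq3$.
\end{enumerate}
\end{proposition}

\begin{proof}
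In case (1), Proposition \ref{prop:mixed} gives
\[
\Hom(Q^i_S,V^j_A)=0=\Hom(V^j_A,Q^i_S)\quad\text{for all }i,j.
\]
For the second equality, apply part (2) of that proposition to $(V^j)^\vee\otimes Q^i$. By Proposition \ref{prop:cohomology} and induction, each bounded truncation of $F$ is uniquely the sum of an object built from the $V^i_A$ and an object built from the $Q^i_S$. These decompositions are compatible with one another. Since $X$ has finite cohomological dimension, they pass to the limit and decompose $F$. The first summand is locally constant on $A$ and zero elsewhere, and likewise for the second and $S$.

In case (2), $F$ has only the two cohomology sheaves $V^0_A$ and $Q^3_S$. It is determined by a class in $\Ext^4(Q^3_S,V^0_A)$, and this group vanishes by Proposition \ref{prop:mixed}(1).
\end{proof}

\subsection{Sheaves on the connected sum}

Let $\Sigma^\circ\subset\Lambda_w$ be the part of $\Lambda_A$ that is not touched by the finger. It is the complement of a disk in $\partial A$. Fix a point $o\in\Sigma^\circ$.

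\begin{proposition}
\label{prop:cut}
The category $\cC(\Lambda_w)$ is equivalent to the category of pairs consisting of an object $F^\flat\in\cC(\Lambda^0_w)$ and an isomorphism $\mu_A(F^\flat)_o\cong\mu_S(F^\flat)[3]$. The microlocalization of $F$ along $\Sigma^\circ$ is the restriction of $\mu_A(F^\flat)$.
\end{proposition}

\begin{proof}
The isotopy that creates the fingers induces an equivalence of sheaf categories, compatible with microlocalization \cite{GKS}. So we need only compare the fronts before and after the surgery, and they agree outside $U$.

In $U$ our sheaves vanish off the lens. As in the proof of Lemma \ref{lem:thin}, they are then given by one complex of vector spaces for each component of the lens. There are two components in a collar of $\partial U$. In $U$ there are two before the surgery and one after it. Gluing, we see that an object after the surgery is an object before it, together with an identification of its microstalks at the two tips. The shift by $3$ is our choice in \S\ref{subsec:tube}.
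\end{proof}

Define a functor $\Psi:\Loc(A)\to\cC(\Lambda_w)$ by
\[
\Psi(K)^\flat=K_A\oplus(K_o[-3])_S,
\]
with the tautological identification of microstalks. If $F^\flat$ has the form $K_A\oplus Q_S$, then $F\cong\Psi(K)$.

By Proposition \ref{prop:cut}, $\Hom(\Psi K,\Psi K')$ is the fiber of a map from $\Hom(\Psi K^\flat,\Psi K'^\flat)$ to $\Hom(K_o,K'_o)$. This map is an isomorphism on the summand where both arguments are supported on $S$. Therefore
\begin{equation}
\label{eq:hom}
\Hom(\Psi K,\Psi K')\cong\Hom(K,K')\oplus\Hom((K_o)_S,K'_A)[3]\oplus\Hom(K_A,(K'_o)_S)[-3].
\end{equation}
Take $K=k$, and let $K'=V$ be a local system. The last term vanishes by Proposition \ref{prop:mixed}(2), applied to the constant system with fiber $V_o$. We obtain
\begin{equation}
\label{eq:key}
\Hom(\Psi k,\Psi V)\cong R\Gamma(A;V)\oplus\big(V\xrightarrow{\,u\,}V\big),
\end{equation}
with the last complex in degrees $-2$ and $-1$.

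\begin{proof}[Proof of Proposition \ref{prop:invisible}]
A finitely presented residually finite group has solvable word problem. So $G$ has an element $w\neq1$ that dies in every finite quotient. Finitely generated linear groups are residually finite, by Malcev's theorem, so $w$ acts trivially in every finite-dimensional representation over every field.

By Proposition \ref{prop:sum}(1), every object of $\cC(\Lambda_w)$ whose microstalk has finite total dimension is $\Psi(K)$ for some $K$ of finite rank. For two such objects the last two terms of \eqref{eq:hom} vanish, by Proposition \ref{prop:mixed}. So these objects form a category equivalent to that of locally constant complexes of finite rank on $A$. The same argument applies to the empty word. The statements about fillings are Theorem \ref{thm:main}.
\end{proof}

\section{The obstruction}

From now on $k=\bF_2$.

\subsection{Sheaves from a filling}

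Let $L$ be an exact filling of a closed Legendrian $\Lambda\subset T^\infty X$. It carries a locally constant sheaf of categories whose fiber is the derived category of $k$, and whose monodromy around a loop is the shift by the Maslov number of the loop \cite{G,JT}. Over $\bF_2$ there is no further twisting. Write $\Br(L)$ for the category of global sections. Its objects, called branes, are locally constant complexes twisted by these shifts.

A brane with one-dimensional stalks exists if and only if the Maslov class vanishes. Tensoring with such a brane identifies $\Loc(L)$ with $\Br(L)$. There is a similar category $\Br(\Lambda)$, which is the target of microlocalization. We use the following theorem.

\begin{theorem}[Jin--Treumann \cite{JT}]
\label{thm:quantization}
There is a fully faithful functor $\Phi:\Br(L)\to\cC(\Lambda)$. The microlocalization of $\Phi(E)$ along $\Lambda$ is the restriction of $E$ to the boundary of $L$.
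\end{theorem}

No boundedness or finiteness is required of $E$. The functor is constructed by way of a sheaf on $X\times\bR$ whose microlocalization along the Legendrian lift of $L$ is $E$. This is the source of the second assertion; see also \cite{Li}. One may work in the one-point compactification of $X$, and $\Phi(E)$ vanishes far from the projection of $L$. For graded branes of finite rank the theorem goes back to Nadler and Zaslow \cite{NZ}.

Now let $L$ be an exact filling of $\Lambda_w$. Since $\Lambda_w$ is connected, we may assume that $L$ is connected. Since $n\geq3$, Lemma \ref{lem:domain} remains true for the complement of a disk in $\partial A$. That is,
\begin{equation}
\label{eq:boundary}
\pi_1(\Sigma^\circ)\to G\ \text{ is onto},\qquad H^2(A;k)\to H^2(\Sigma^\circ;k)\ \text{ is injective}.
\end{equation}

\subsection{The Maslov class}

\begin{proposition}
\label{prop:maslov}
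The Maslov class of $L$ vanishes, and $\Psi(k)$ is in the image of $\Phi$.
\end{proposition}

\begin{proof}
Let $\widetilde L\to L$ be the cover defined by the kernel of the Maslov class. It is trivial or infinite cyclic. It carries a brane of rank one, and we let $E$ be the pushforward of this brane to $L$, taking direct sums over the sheets. The stalks of $E$ are nonzero and have dimension at most one in each degree.

The Maslov class vanishes on $\Lambda_w$, because $\Psi(k)$ has microlocal rank one. So the cover is trivial over $\Lambda_w$. Every local system of rank one over $\bF_2$ is constant. Hence the restriction of $E$ to $\Lambda_w$ is a direct sum of shifts of the microlocalization of $\Psi(k)$.

Put $F=\Phi(E)$. By Theorem \ref{thm:quantization}, $\mu_A(F^\flat)$ restricts on $\Sigma^\circ$ to a direct sum of shifts of the constant sheaf. By \eqref{eq:boundary}, the local systems $V^i$ of $F^\flat$ are constant. They and the $Q^i$ have dimension at most one. Proposition \ref{prop:sum}(1) gives $F\cong\Psi(K)$ for some $K\in\Loc(A)$ with cohomology sheaves $V^i$.

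The domain $A$ has the homotopy type of a $2$-complex. So the only obstructions to an isomorphism $K\cong\bigoplus V^i[-i]$ are classes in
\[
\Ext^2(V^i,V^{i-1})=H^2(A;k)\otimes\mathrm{Hom}_k(V^i_o,V^{i-1}_o).
\]
They vanish on $\Sigma^\circ$, and hence they vanish by \eqref{eq:boundary}. Thus some shift of $\Psi(k)$ is a direct summand of $F$.

Since $\Phi$ is fully faithful and idempotents split in $\Br(L)$, we have $\Psi(k)\cong\Phi(E_0)$ for some brane $E_0$. By Theorem \ref{thm:quantization} its stalks are one-dimensional, so the Maslov class is zero.
\end{proof}

\subsection{The fundamental group}

Use $E_0$ to identify $\Br(L)$ with $\Loc(L)$, so that $\Phi(k)=\Psi(k)$. Put $\pi=\pi_1(L,o)$.

\begin{proposition}
\label{prop:iota}
The map $\pi_1(\Sigma^\circ)\to\pi$ factors through a homomorphism $\iota:G\to\pi$. For every representation $V$ of $\pi$ we have $\Phi(V)\cong\Psi(\iota^*V)$.
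\end{proposition}

\begin{proof}
Put $F=\Phi(V)$. By Theorem \ref{thm:quantization} and Proposition \ref{prop:cut}, $\mu_A(F^\flat)$ is concentrated in degree $0$ and restricts to $V$ on $\Sigma^\circ$, while $\mu_S(F^\flat)$ is concentrated in degree $3$. Proposition \ref{prop:sum}(2) gives $F\cong\Psi(V')$, where $V'$ is a representation of $G$ that agrees with $V$ on $\pi_1(\Sigma^\circ)$.

Apply this to the regular representation, which is faithful. We find that the kernel of the surjection $\pi_1(\Sigma^\circ)\to G$ maps trivially to $\pi$. This defines $\iota$. For general $V$, surjectivity then gives $V'\cong\iota^*V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
We suppose that $L$ exists and show that $w=1$. By full faithfulness and Proposition \ref{prop:iota},
\[
R\Gamma(L;V)=\Hom(k,V)\cong\Hom(\Psi k,\Psi(\iota^*V)).
\]
Together with \eqref{eq:key}, this proves \eqref{eq:intro} for every representation $V$ of $\pi$. We use it twice.

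First take $V=k[\pi]$. The left side of \eqref{eq:intro} has nothing in degree $-1$, so $1-\iota(w)+\iota(w)^2$ acts surjectively on $k[\pi]$. If $\iota(w)$ had infinite order, then $k[\pi]$ would be a nonzero free module over the Laurent polynomial ring in $\iota(w)$. In that ring $1-\iota(w)+\iota(w)^2$ is not a unit. So $\iota(w)$ has finite order.

Next let $V$ be the space of all functions $\pi\to k$. Then $H^1(L;V)$ is the first cohomology of the universal cover of $L$, which is zero. By \eqref{eq:intro} we get $H^1(A;\iota^*V)=0$. This is the first cohomology of a cover of $A$ whose components have fundamental group $\ker\iota$. So $\ker\iota$ has no nontrivial homomorphism to $\bZ/2$. By our hypothesis on $G$, it is trivial.

Thus $w$ has finite order in $G$. The subgroup it generates does not surject onto $\bZ$, so $w=1$.
\end{proof}

\begin{thebibliography}{CDGG}

\bibitem[Ab]{Ab} M. Abouzaid, \emph{Nearby Lagrangians with vanishing Maslov class are homotopy equivalent}, Invent. Math. 189 (2012).

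\bibitem[AS]{AS} M. Abouzaid and P. Seidel, \emph{Altering symplectic manifolds by homologous recombination}, arXiv:1007.3281.

\bibitem[CDGG]{CDGG} B. Chantraine, G. Dimitroglou Rizell, P. Ghiggini and R. Golovko, \emph{Floer theory for Lagrangian cobordisms}, J. Differential Geom. 114 (2020).

\bibitem[DR]{DR} G. Dimitroglou Rizell, \emph{Legendrian ambient surgery and Legendrian contact homology}, J. Symplectic Geom. 14 (2016).

\bibitem[EHK]{EHK} T. Ekholm, K. Honda and T. K\'alm\'an, \emph{Legendrian knots and exact Lagrangian cobordisms}, J. Eur. Math. Soc. 18 (2016).

\bibitem[EL]{EL} T. Ekholm and Y. Lekili, \emph{Duality between Lagrangian and Legendrian invariants}, Geom. Topol. 27 (2023).

\bibitem[G]{G} S. Guillermou, \emph{Sheaves and symplectic geometry of cotangent bundles}, Ast\'erisque 440 (2023).

\bibitem[GKS]{GKS} S. Guillermou, M. Kashiwara and P. Schapira, \emph{Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems}, Duke Math. J. 161 (2012).

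\bibitem[JT]{JT} X. Jin and D. Treumann, \emph{Brane structures in microlocal sheaf theory}, J. Topol. 17 (2024).

\bibitem[KS]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[LaS]{LaS} O. Lazarev and Z. Sylvan, \emph{Prime-localized Weinstein subdomains}, Geom. Topol. 27 (2023).

\bibitem[Li]{Li} W. Li, \emph{Lagrangian cobordism functor in microlocal sheaf theory I, II}, preprints.

\bibitem[LS]{LS} R. Lyndon and P. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem[MR]{MR} C. Manolescu and N. Rozenblyum, \emph{Undecidability problems for semifree DG algebras}, arXiv:2605.08122.

\bibitem[Mc]{Mc} M. McLean, \emph{Computability and the growth rate of symplectic homology}, arXiv:1109.4466.

\bibitem[NZ]{NZ} D. Nadler and E. Zaslow, \emph{Constructible sheaves and the Fukaya category}, J. Amer. Math. Soc. 22 (2009).

\bibitem[Ri]{Ri} M. Rivera, \emph{Undecidability of the quasi-isomorphism problem for semi-free dg algebras via the cobar construction}, arXiv:2607.09667.

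\bibitem[RS]{RS} M. Robalo and P. Schapira, \emph{A lemma for microlocal sheaf theory in the $\infty$-categorical setting}, Publ. Res. Inst. Math. Sci. 54 (2018).

\bibitem[Se]{Se} P. Seidel, \emph{A biased view of symplectic cohomology}, Current Developments in Mathematics 2006, International Press, 2008.

\bibitem[TZ]{TZ} D. Treumann and E. Zaslow, \emph{Cubic planar graphs and Legendrian surface theory}, Adv. Theor. Math. Phys. 22 (2018).

\end{thebibliography}

\end{document}
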